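\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title{\textbf{Monochromatic Components in Hypergraphs with Few Colours}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gy\'arf\'as determined how large a monochromatic component can be guaranteed in an $r$-colouring of the complete $k$-uniform hypergraph when $r\le k+1$. We determine this for all $k\ge3$ and $r\le\frac32(k+1)$, and show that for $r\le2k$ the question is equivalent to one about covering designs. We also solve, for large $n$, a problem of Bal and DeBiasio, by finding the minimum vertex degree at which the conclusion of Gy\'arf\'as's theorem for $k+1$ colours still holds. Finally, we find the corresponding codegree thresholds for all $r<2k$, and for $3$-uniform hypergraphs with six colours.
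\end{abstract}

\section{Introduction}
However the edges of the complete $k$-uniform hypergraph $K_n^k$ are coloured with $k$ colours, some colour class is connected and spanning. With more colours this fails, and one asks how large a component must remain. For a $k$-uniform hypergraph (or \emph{$k$-graph}) $G$, let $\mc_r(G)$ be the largest $t$ such that every $r$-colouring of the edges of $G$ has a monochromatic component with at least $t$ vertices. The first results are due to Gy\'arf\'as.

\begin{theorem}[Gy\'arf\'as \cite{G77}]
\label{thm:Gy}
If $n\ge k\ge3$, then $\mc_k(K_n^k)=n$ and $\mc_{k+1}(K_n^k)=\lceil\frac{kn}{k+1}\rceil$.
\end{theorem}
\noindent
For the upper bound, divide the vertices into $k+1$ nearly equal classes and colour each edge with the index of a class that it misses.

F\"uredi and Gy\'arf\'as \cite{FG} proved that $\mc_r(K_n^k)\ge\frac nq$ when $r\le q^{k-1}+\dots+q+1$. Affine spaces show that this is sharp for infinitely many $r$, the smallest being $2^k-1$. Lichev and Luo \cite{LL} obtained asymptotic results of a more general kind as $r\to\infty$. Two further cases are known when $k=3$.

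\begin{theorem}[Gy\'arf\'as and Haxell \cite{GH}]
\label{thm:GH}
We have $\mc_5(K_n^3)\ge\frac57n$ and $\mc_6(K_n^3)\ge\frac23n$, with equality when $7\mid n$ and $6\mid n$ respectively.
\end{theorem}
\noindent
Bal and DeBiasio \cite{BD} point out that most cases with $r\ge k+2$ are open, and that even the asymptotic value is unknown for $k=4$ and $r=6$. Our first result covers a range of $r$ whose length is linear in $k$.

\begin{theorem}
\label{thm:exact}
Let $n\ge k\ge3$ and $k+1\le r\le\frac32(k+1)$. Then $\mc_r(K_n^k)=n-b$, where $b$ is the largest integer such that
\[
(3k+3-2r)b+(r-k-1)\lceil 3b/2\rceil\le n.
\]
In particular, $\mc_r(K_n^k)=\bigl(1-\frac{2}{3k+3-r}\bigr)n+O(1)$.
\end{theorem}
\noindent
This contains Theorem \ref{thm:GH}, and gives $\mc_6(K_n^4)=\frac79n+O(1)$ and $\mc_7(K_n^4)=\frac34n+O(1)$. The closest earlier work is that of F\"uredi \cite{F86}, who found the largest fractional covering number of a $k$-wise intersecting hypergraph of rank $r<\frac32k$. That is the dual problem without the requirement that the components fall into $r$ colour classes. We make use of this requirement through the following theorem.

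\begin{theorem}
\label{thm:one}
Let $n\ge k\ge3$ and $r\le2k$. Every $r$-colouring of $K_n^k$ has a family of monochromatic components, no two of the same colour, such that every $k$-set of vertices lies inside one of them.
\end{theorem}
\noindent
Thus, for $r\le2k$, $\mc_r(K_n^k)$ is the least $t$ for which $r$ sets of size $t$ can cover all the $k$-subsets of an $n$-set. We cannot in general replace $2k$ by $2k+1$. The affine space of dimension $3$ and order $2$ gives $\mc_7(K_n^3)=\frac n2$ when $8\mid n$, but seven sets of size $\frac n2$ do not cover all the triples.

We next ask how many edges can be deleted from $K_n^k$ without changing the answer. Let $\delta_\ell(G)$ be the least number of edges of $G$ containing a set of $\ell$ vertices. Following \cite{BD}, let $f(n,r,k,\ell)$ be the least integer such that every $n$-vertex $k$-graph $G$ with $\delta_\ell(G)\ge f(n,r,k,\ell)$ satisfies $\mc_r(G)=\mc_r(K_n^k)$. The case of graphs with three colours was treated by Guggiari and Scott \cite{GS} and by Rahimi \cite{R}. For hypergraphs, Bal and DeBiasio proved one result and posed a problem.

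\begin{theorem}[Bal and DeBiasio \cite{BD}]
\label{thm:BD}
If $k\ge3$ and $n\ge k(k+1)$, then $f(n,k+1,k,k-1)=\lceil\frac{kn}{k+1}\rceil-(k-1)$.
\end{theorem}

\begin{problem}[Bal and DeBiasio \cite{BD}]
\label{prob}
\leavevmode
\begin{enumerate}
\item Find $f(n,k+1,k,1)$ for every $k\ge3$.
\item Find $f(n,r,k,k-1)$ in the cases covered by the theorem of F\"uredi and Gy\'arf\'as and by Theorem \ref{thm:GH}.
\end{enumerate}
\end{problem}
\noindent
We will solve the first part for all large $n$.

\begin{theorem}
\label{thm:vertex}
Fix $k\ge3$ and let $n$ be sufficiently large. Put $a=\lfloor\frac n{k+1}\rfloor+1$. Then
\[
f(n,k+1,k,1)=\binom{n-1}{k-1}-a^{k-1}+\lfloor a/2\rfloor^{\lceil k/2\rceil}\lceil a/2\rceil^{\lfloor k/2\rfloor-1}+1.
\]
\end{theorem}
\noindent
For example, $f(n,4,3,1)=(\frac{29}{32}+o(1))\binom n2$. The extremal example for Theorem \ref{thm:BD} gives only $\frac78$ here, and it is not extremal for vertex degree for any $k$. For larger $\ell$ the answer is simpler, and we can allow more colours.

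\begin{theorem}
\label{thm:ell}
Fix $k\ge3$, $k+1\le r\le2k-1$ and $\max(2,r-k)\le\ell\le k-1$, and let $n$ be sufficiently large. Put $a=n-\mc_r(K_n^k)+1$. Then
\[
f(n,r,k,\ell)=\binom{n-\ell}{k-\ell}-a^{k-\ell}+1.
\]
In particular, $f(n,r,k,k-1)=\mc_r(K_n^k)-(k-1)$.
\end{theorem}
\noindent
This gives $f(n,5,3,2)=\frac57n+O(1)$. The other case of Theorem \ref{thm:GH} has $r=2k$, and it behaves differently.

\begin{theorem}
\label{thm:six}
If $G$ is a $3$-graph on $n\ge3$ vertices with $\delta_2(G)>\frac56n-2$, then $\mc_6(G)\ge\frac23n$. If $n\ge30$ is divisible by $6$, then $\frac56n-2\le f(n,6,3,2)\le\frac56n-1$.
\end{theorem}
\noindent
In Section \ref{sec:part}, we translate these problems into the language of partitions. Theorems \ref{thm:exact} and \ref{thm:one} are proved in Section \ref{sec:complete}, and Theorem \ref{thm:ell} in Section \ref{sec:ell}. Section \ref{sec:vertex} deals with vertex degrees and Section \ref{sec:six} with six colours. We end by describing what remains open.

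\section{Reducing the problem to partitions}
\label{sec:part}
Let $V$ be a set of $n$ vertices. In a coloured hypergraph on $V$, the components of each colour partition $V$, where isolated vertices count as components. We will record only which parts contain each vertex. This point of view goes back to \cite{G77,FG}. As in the treatment of minimum degree in \cite{GS}, we then add every edge that the partitions permit.

Given one partition of $V$ for each of $r$ colours and a non-empty set $S\subseteq V$, let $I(S)$ be the set of colours in which $S$ lies inside a single part. We call $S$ \emph{split} if $I(S)=\emptyset$. Put $a=n-\mc_r(K_n^k)+1$. A \emph{system} is a list of $r$ partitions in which every part has at most $n-a$ vertices. Let $\Delta_\ell$ be the minimum, over all systems, of the largest number of split $k$-sets containing an $\ell$-set.

\begin{lemma}
\label{lem:translate}
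Every system has a split $k$-set, and $f(n,r,k,\ell)=\binom{n-\ell}{k-\ell}-\Delta_\ell+1$.
\end{lemma}
\begin{proof}
Given a system, take the $k$-sets $K$ that are not split as edges, and give each a colour from $I(K)$. Every monochromatic component lies inside a part. Hence the resulting $k$-graph $G$ has $\mc_r(G)<\mc_r(K_n^k)$, and so it is not complete. Conversely, if $\mc_r(G)<\mc_r(K_n^k)$, then the components of a suitable colouring form a system, and no split set is an edge of $G$.
\end{proof}
\noindent
We will count split sets by a standard shifting argument.

\begin{lemma}
\label{lem:shift}
Let $\mathcal A$ be a family of subsets of a set $W\subseteq V$, and suppose that $h$ of the $s$-subsets of $W$ meet every member of $\mathcal A$. Let $E_1,\dots,E_m\subseteq V$ satisfy $|E_i|\ge a_i$, where $a_1,\dots,a_m$ are positive integers with $|W|+\sum a_i\le|V|$. Then at least $h\prod a_i$ of the $(s+m)$-subsets of $V$ meet every member of $\mathcal A$ and every $E_i$. In particular, taking $W=\emptyset$, at least $\prod a_i$ of the $m$-subsets of $V$ meet every $E_i$.
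\end{lemma}
\begin{proof}
We may assume that $|E_i|=a_i$. If $W,E_1,\dots,E_m$ are pairwise disjoint, then the result is clear. Otherwise some $p\in E_i$ lies in another of these sets, and some $q$ lies in none of them. Replace $p$ by $q$ in $E_i$.

Call a set \emph{successful} if it meets all the required sets. A set containing both or neither of $p$ and $q$ is unaffected. Let $R$ avoid $p$ and $q$. If one of $R+p$ and $R+q$ is successful after the change, then $R+p$ was successful before it. If both are, then $R$ itself was successful. So the number of successful sets has not increased. The union has grown, and by repeating the step we reach the disjoint case.
\end{proof}

\section{Complete hypergraphs}
\label{sec:complete}
\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\cC$ be a minimal family of monochromatic components such that every $k$-set lies inside a member. Suppose that two members $A$ and $B$ have the same colour, so that they are disjoint. By minimality, there are $k$-sets $K\subseteq A$ and $K'\subseteq B$, each lying in only one member of $\cC$.

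For $x\in K$, let $\cC_x$ consist of the members other than $A$ that contain $K-x$. These $k$ families are disjoint, since a component containing both $K-x$ and $K-x'$ contains $K$. As $k\ge3$, any two of the sets $K-x$ intersect. Hence $A$ and the members of the families $\cC_x$ all have different colours.

For each $y\in K'$, the $k$-set $K-x+y$ is not contained in $A$, so it lies in a member of $\cC_x$. Thus the members of $\cC_x$ together cover $K'$. No one of them contains $K'$, because $B\notin\cC_x$. Therefore $|\cC_x|\ge2$ for every $x\in K$, and there are at least $2k+1$ colours. This is a contradiction.
\end{proof}
\noindent
A \emph{transversal} of a family of sets is a set meeting all its members. We need the following bound, which is trivial when $b=1$.

\begin{theorem}[Chv\'atal and McDiarmid \cite{CM}]
\label{thm:CM}
A family of $m$ subsets of an $n$-set, each of size $b$, has a transversal of size at most $(n+\lfloor b/2\rfloor m)/\lfloor3b/2\rfloor$.
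\end{theorem}

\begin{lemma}
\label{lem:b}
Let $n\ge k\ge3$ and $k+1\le r\le2k$, and suppose that $b=n-\mc_r(K_n^k)$ is positive. Then some family of at most $r$ subsets of $V$, each of size $b$, has no transversal of size at most $k$. Moreover,
\[
n\ge(3k+3-2r)b+(r-k-1)\lceil3b/2\rceil\ge\tfrac12(3k+3-r)b.
\]
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:one} to a colouring whose components have at most $n-b$ vertices, and choose $b$ vertices outside each of the components it provides. Every $k$-set misses one of the chosen sets. Theorem \ref{thm:CM} now gives $n\ge(k+1)\lfloor3b/2\rfloor-r\lfloor b/2\rfloor$, which rearranges to the first inequality. The second follows from $\lceil3b/2\rceil\ge3b/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $\frac32(k+1)\le2k$, the lower bound follows from Lemma \ref{lem:b}.

For the upper bound, we may assume that $b\ge1$. Put $s=3k+3-2r$ and $t=r-k-1$. Choose disjoint blocks in $V$, of which $s$ have size $b$ and $t$ have size $\lceil3b/2\rceil$. Take each block of the first kind as a set. Inside each block of the second kind, take three $b$-sets with no common vertex. This gives $s+3t=r$ sets, and a transversal needs at least $s+2t=k+1$ vertices. Colour each edge with the index of a set that it misses. Every monochromatic component then has at most $n-b$ vertices.
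\end{proof}

\section{Degrees of sets of at least two vertices}
\label{sec:ell}
\begin{proof}[Proof of Theorem \ref{thm:ell}]
By Lemma \ref{lem:translate}, we must show that $\Delta_\ell=a^{k-\ell}$. Put $b=a-1$. As $r\ge k+1$, we have $b\ge\lfloor\frac n{k+1}\rfloor>0$.

We begin with a construction. Take the family given by Lemma \ref{lem:b}. For large $n$, there is a set $X$ of $r$ vertices which all lie in exactly the same members. Discard those members. The remaining family has no transversal of size at most $k-1$. Add a different vertex of $X$ to each remaining member. There is still no such transversal, since a new vertex could be exchanged for an old vertex of the same member.

For each resulting set $D$, which has size $a$, take the partition consisting of $V\setminus D$ and the singletons of $D$. Use the partition into singletons for any spare colours. This is a system, and its split $k$-sets are the transversals of size $k$. Any set of fewer than $k$ vertices misses some $D$, and a transversal containing it must use one of the $a$ vertices of $D$. So each $\ell$-set lies in at most $a^{k-\ell}$ split $k$-sets.

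Now consider an arbitrary system. Call a non-empty set $S$ \emph{good} if $|I(S)|\le k-|S|$. A split $k$-set is good, so there is an inclusion-minimal good set $S$. We claim that $s=|S|\le\max(2,r-k)$.

Suppose that $s\ge3$, and put $P_x=I(S-x)\setminus I(S)$ for $x\in S$. By minimality, $|I(S-x)|\ge k-s+2$, and so $|P_x|\ge2$. For distinct $x,y\in S$, the sets $S-x$ and $S-y$ intersect, and hence $I(S-x)\cap I(S-y)=I(S)$. Therefore
\[
r\ge|I(S-x)|+\sum_{y\ne x}|P_y|\ge(k-s+2)+2(s-1)=k+s,
\]
which proves the claim.

A good set $S$ of size less than $k$ can be extended to a larger good set. If $I(S)\neq\emptyset$, add a vertex outside one of the parts containing $S$, and otherwise add any vertex. So there is a good set $S$ of size exactly $\ell$. It lies in at most $k-\ell$ parts. The complement of each has at least $a$ vertices, and a $k$-set containing $S$ is split if it meets all these complements.

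Now $k-\ell\le2k-r<\frac12(3k+3-r)$, so Lemma \ref{lem:b} gives $(k-\ell)a\le n-\ell$ for large $n$. Apply Lemma \ref{lem:shift} in $V\setminus S$, adding copies of $V\setminus S$ if there are fewer than $k-\ell$ complements. It shows that $S$ lies in at least $a^{k-\ell}$ split $k$-sets.
\end{proof}

\section{Vertex degrees}
\label{sec:vertex}
In this section, we prove Theorem \ref{thm:vertex}. There are $k+1$ colours, $n$ is large and $a=\lfloor\frac n{k+1}\rfloor+1$. Put
\[
p=\lfloor a/2\rfloor,\qquad q=\lceil a/2\rceil,\qquad M=p^{\lceil k/2\rceil}q^{\lfloor k/2\rfloor-1}.
\]
We must show that $\Delta_1=a^{k-1}-M$.

\subsection{The construction}
Take disjoint sets $D_1,\dots,D_k$ of size $a$, and use the partition $\{D_i,V\setminus D_i\}$ for colour $i$. These $k$ colours give the example of Bal and DeBiasio. For the last colour, use a partition $\{A,B\}$ in which $|A\cap D_i|$ is $q$ for $i\le\lfloor k/2\rfloor$ and $p$ otherwise. This is a system.

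A $k$-set is split exactly when it has one vertex in each $D_i$ and meets both $A$ and $B$. So a vertex of $A\cap D_i$ lies in
\[
a^{k-1}-\prod_{j\ne i}|A\cap D_j|\le a^{k-1}-M
\]
split $k$-sets. The same bound holds in $B\cap D_i$, and the other vertices lie in no split $k$-set. Hence $\Delta_1\le a^{k-1}-M$.

\subsection{Systems with $k$ disjoint classes}
For the reverse inequality, fix a system. We may merge the parts of each partition into two parts of size at least $a$. To see this, take a part of size at least $a$ if there is one, and otherwise take a union of parts with between $a$ and $2a-2$ vertices. Merging creates no split sets. So we assume that each colour $i$ has two parts, and call the smaller one (breaking ties arbitrarily) the \emph{class} $D_i$. Thus $a\le|D_i|\le\frac n2$.

\begin{lemma}
\label{lem:star}
If $k$ of the classes are pairwise disjoint, then some vertex lies in at least $a^{k-1}-M$ split $k$-sets.
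\end{lemma}
\begin{proof}
Choose subsets $D_1',\dots,D_k'$ of size $a$ from these classes, and let $\{A,B\}$ be the remaining partition. Put $A_j=|A\cap D_j'|$ and $B_j=a-A_j$, labelled so that $A_1\ge\dots\ge A_k$. Since $n<(k+1)a$, both $A$ and $B$ meet $\bigcup D_j'$, and so $A_1,B_k>0$. A vertex of $A\cap D_1'$ lies in at least $a^{k-1}-P$ split $k$-sets, and a vertex of $B\cap D_k'$ in at least $a^{k-1}-Q$, where
\[
P=\prod_{j\ge2}A_j\qquad\text{and}\qquad Q=\prod_{j\le k-1}B_j.
\]
It is enough to show that $\min(P,Q)\le M$.

If $A_1\le p$ or $A_k\ge q$, then $\min(P,Q)\le p^{k-1}\le M$. Otherwise $A_k,B_1\le p$, and
\[
PQ=A_kB_1\prod_{1<j<k}A_jB_j\le A_kB_1(pq)^{k-2}.
\]
This is at most $M^2$ if $k$ or $a$ is even, so suppose that both are odd. If $A_k$ or $B_1$ is less than $p$, then $PQ\le M^2$ because $(p-1)q\le p^2$. Otherwise every $A_j$ is $p$ or $q$, and $A_k=B_1=p$. Then one of $P$ and $Q$ has at most $\frac{k-3}2$ factors equal to $q$, and so is at most $M$.
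\end{proof}

\subsection{Weighted counting}
From now on, we assume that no $k$ classes are pairwise disjoint. There will be room to spare in this case, so we can work asymptotically. Replace each vertex by an interval of length $\frac{k+1}n$ and write $\mu$ for length, which we call \emph{weight}. The total weight is $T=k+1$. Put $m_i=\mu(D_i)$, so that $1\le m_i\le T/2$. A set is \emph{large} if its weight is at least $T/2$.

For a family $\cE$ of sets, let $U_N(\cE)$ be $1/N!$ times the measure of the set of $N$-tuples of points that meet every member of $\cE$. Lemma \ref{lem:shift} carries over to this setting by subdividing the intervals finely. In particular,
\begin{equation}
\label{eq:product}
U_N(\{E_1,\dots,E_N\})\ge\prod a_i\qquad\text{if }\mu(E_i)\ge a_i\text{ for all $i$ and }\sum a_i\le T.
\end{equation}

For a vertex $x$, put $J(x)=\{i:x\in D_i\}$, and let $E_i(x)$ be the part of colour $i$ that does not contain $x$. This set is large if $i\in J(x)$, and equals $D_i$ otherwise. Let $U(x)=U_{k-1}(\{E_i(x)\}_i)$. The number of split $k$-sets containing $x$ is $(U(x)+o(1))a^{k-1}$, while $M=(2^{1-k}+o(1))a^{k-1}$. Theorem \ref{thm:vertex} therefore follows from the next lemma.

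\begin{lemma}
\label{lem:main}
Some vertex $x$ satisfies $U(x)\ge c_k$, where $c_3=0.78$ and $c_k=1-2(k-1)^{1-k}$ for $k\ge4$.
\end{lemma}
\noindent
Note that $c_k>1-2^{1-k}$ for every $k\ge3$. We divide the proof of Lemma \ref{lem:main} according to the largest value of $|J(x)|$.

\subsection{No vertex lies in three classes}
Put $m_{ij}=\mu(D_i\cap D_j)$, and suppose that $J(x)=\{c,c'\}$. A tuple meeting the other $k-1$ classes counts towards $U(x)$ unless it lies inside $D_c$ or inside $D_{c'}$. Those $k-1$ classes are disjoint within $D_c$, and also within $D_{c'}$. Hence
\begin{equation}
\label{eq:graph}
U(x)\ge U_{k-1}(\{D_i\}_{i\ne c,c'})-\prod_{i\ne c,c'}m_{ci}-\prod_{i\ne c,c'}m_{c'i}.
\end{equation}

\noindent
\textit{Case: $k\ge4$.} Let $m$ be the weight of a heaviest class. Two of the other $k$ classes intersect, and we take $x$ in their intersection. By \eqref{eq:product}, \eqref{eq:graph} and the AM--GM inequality,
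\[
U(x)\ge\min(m,3)-2\Bigl(\frac m{k-1}\Bigr)^{k-1}.
\]
We have $m\le\frac{k+1}2\le\frac56(k-1)$. So, if $m\ge\frac52$, the right-hand side is at least $\frac52-2(\frac56)^3>1$. For $1\le m\le\frac52$ it is a concave function of $m$, and its value at $m=1$ is $c_k$. Thus $U(x)\ge c_k$.

\medskip\noindent
\textit{Case: $k=3$.} Number the colours $1,\dots,4$ and suppose that $U(x)<0.78$ for all $x$. If $J(x)=\{1,2\}$, then every pair with a point in $D_3\cap D_4$ counts towards $U(x)$. If $m_{34}\ge\frac15$, these pairs contribute at least $\frac12(4^2-3.8^2)=0.78$. Therefore
\begin{equation}
\label{eq:fifth}
m_{ij}>0\quad\text{implies}\quad m_{i'j'}<\tfrac15\qquad\text{whenever }\{i,j,i',j'\}=[4].
\end{equation}
We may assume that $m_{12}>0$. Then \eqref{eq:product} and \eqref{eq:graph} give
\[
m_3m_4-m_{13}m_{14}-m_{23}m_{24}<0.78.
\]
If both subtracted products were positive, then by \eqref{eq:fifth} the left-hand side would exceed $1-\frac2{25}$. So, without loss of generality, $m_{23}m_{24}=0$ and $m_{13}m_{14}>0.22\,m_3m_4$. As $m_{13}\le m_3$ and $m_{14}\le m_4$, both $m_{13}$ and $m_{14}$ exceed $\frac15$. By \eqref{eq:fifth}, $m_{23}=m_{24}=0$.

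The classes $D_2,D_3,D_4$ are not pairwise disjoint, so some vertex $y$ has $J(y)=\{3,4\}$. Now \eqref{eq:graph} gives $U(y)\ge m_1m_2\ge1$, a contradiction.

\subsection{Some vertex lies in three classes}
We need one more estimate.

\begin{lemma}
\label{lem:twolarge}
Let $k\ge4$, and let $\cE$ consist of $k-1$ sets of weight at least $1$, two of which are large. Then $U_{k-2}(\cE)\ge1$.
\end{lemma}
\begin{proof}
Let $E$ and $F$ be the two large sets, and let $D$ be a subset of weight $1$ of a third member. Put $D^0=D\setminus(E\cup F)$ and $d=\mu(D^0)$. Since $\mu(E)+\mu(F)\ge T$, there is a set $C\subseteq E\cap F$ of weight $d$. Also, $E\setminus D$ and $F\setminus D$ have weight at least $\frac52-(1-d)$. So we may choose subsets $E'\subseteq E\setminus D$ and $F'\subseteq F\setminus D$ of weight $1+d$, both containing $C\setminus D$. The set $W=D\cup E'\cup F'$ contains $C$ and has weight at most $5$.

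Pair the points of $D\cap E$ with those of $F'$, the points of $(D\cap F)\setminus E$ with those of $E'$, and the points of $D^0$ with those of $C$. These unordered pairs are distinct, lie in $W$, and meet each of $D$, $E$ and $F$. Their measure is $(1-d)(1+d)+d^2=1$. As $5+(k-4)=T$, we can apply Lemma \ref{lem:shift} with $\mathcal A=\{D,E\cap W,F\cap W\}$ and the remaining $k-4$ members.
\end{proof}
\noindent
Fix a vertex $x$ and write $E_i=E_i(x)$. For a point $z$, let $t(z)$ be the number of the sets $E_i$ containing $z$. Say that the other sets \emph{remain}, and let $w(z)$ be the value of $U_{k-2}$ on the remaining sets. Then
\[
(k-1)U(x)=\int w.
\]
When $k\ge4$, we have the following bounds.
\begin{itemize}
\item If $t(z)=2$ and two large sets remain, then $w(z)\ge1$.
\item If $t(z)=3$, then $w(z)\ge1$. If also a large set remains, then $w(z)\ge\frac52$.
\item If $t(z)\ge4$, then $w(z)\ge4$. If $t(z)=5$ then $w(z)\ge6$, and if $t(z)=6$ then $w(z)\ge8$.
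\end{itemize}
The first is Lemma \ref{lem:twolarge} and the second follows from \eqref{eq:product}. For the third, add $t(z)-3$ copies of the whole space and use \eqref{eq:product}. We give the copies the values $(4,1,\dots,1)$, $(2,3)$ and $(2,2,2)$ respectively, and give each remaining set the value $1$.

\medskip\noindent
\textit{Case: $k\ge4$ and some $x$ has $|J(x)|\ge4$.} Fix four large sets $E_i$, and let $g(z)$ count those containing $z$. The bounds above give $w\ge g-1$ everywhere. Thus $(k-1)U(x)\ge2T-T$, and $U(x)>1$.

\medskip\noindent
\textit{Case: $k=3$ and some $x$ has $|J(x)|=4$.} All four sets $E_i$ have weight at least $2$, and $w(z)$ is the weight of the intersection of the remaining sets. Let $y_j$ be the weight of the points with $t(z)=j$, and put $Y=y_3+2y_4$. Since $\int t\ge8$, we have $2y_0+y_1\le Y$, and so $y_2\ge4-2Y$.

For a pair $S$ of colours, let $p_S$ be the weight of the points lying in exactly the sets indexed by $S$. These points avoid the other two sets, so those two sets intersect in weight at least $p_S$. Hence
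\[
2U(x)\ge2Y+\sum_Sp_S^2\ge2Y+\tfrac16y_2^2.
\]
If $Y\ge1$ then $U(x)\ge1$, and otherwise $U(x)\ge Y+\frac13(2-Y)^2>1$.

\medskip
In the last two cases, the largest value of $|J(x)|$ is $3$. Among the vertices attaining it, choose $x$ to minimise $\sum_{c\in J(x)}m_c$. For a point $z$, let $g(z)$ count the sets $E_c$ with $c\in J(x)$ that contain $z$, and put $j(z)=t(z)-g(z)$. As $|J(z)|=3-g(z)+j(z)$, we have $j\le g$. If $g(z)=j(z)=1$, then $J(z)=J(x)-c+i$ for some colours $c$ and $i$. We call such a point an \emph{exchange}, and the choice of $x$ gives $m_c\le m_i$.

\medskip\noindent
\textit{Case: $k\ge4$ and the largest value is $3$.} The bounds on $w$ read as follows.
\[
\begin{array}{c|ccccccc}
(g,j)&(3,0)&(1,1)&(2,1)&(3,1)&(2,2)&(3,2)&(3,3)\\\hline
w\ge&1&1&5/2&4&4&6&8
\end{array}
\]
So $w\ge t+j-2$ everywhere, and $w\ge2j$ except at exchanges. Also $\int j\ge k-2$. If there is no exchange, then $(k-1)U(x)\ge2(k-2)$. If there is an exchange, with colours $c$ and $i$, then
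\[
\int t\ge(T-m_c)+m_i+2\cdot\frac T2+(k-3)\ge2T+k-3,
\]
and so $(k-1)U(x)\ge(k-3)+(k-2)$. Either way, $U(x)\ge1$.

\medskip\noindent
\textit{Case: $k=3$ and the largest value is $3$.} Let $J(x)=\{1,2,3\}$. Every point of $D_4$ has $g\ge1$. Let $Z$ be the set of points of $D_4$ with $g\ge2$, and put $e=\mu(Z)\le2$. On $Z$ we have $w\ge2$, so the pairs meeting $Z$ contribute at least $2e-\frac12e^2$ to $U(x)$. This is at least $\frac78$ if $e\ge\frac12$, so assume that $e<\frac12$.

For $\{c,c',c''\}=\{1,2,3\}$, let $h_c$ be the weight of $D_4\cap E_c\setminus Z$. Put $h=h_1+h_2+h_3=m_4-e$, so that $1-e\le h\le2-e$. The points counted by $h_c$ lie in $D_{c'}\cap D_{c''}$, and so $\mu(E_{c'}\cap E_{c''})\ge4-m_{c'}-m_{c''}+h_c$. Each of them can be paired with any point of $E_{c'}\cap E_{c''}\setminus Z$, a set which is disjoint from $D_4$. Therefore
\[
U(x)\ge2e-\tfrac12e^2+\sum_ch_c(4-m_{c'}-m_{c''}+h_c-e).
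\]
If only one $h_c$ is positive, then the sum is at least $h(h-e)\ge(1-e)(1-2e)$. This gives $U(x)\ge1-e+\frac32e^2\ge\frac56$.

Suppose that at least two are positive. Whenever $h_c>0$, there is an exchange and $m_c\le m_4$. So $m_{c'}+m_{c''}\le2+m_4=2+h+e$ for every $c$. The sum is then at least $h(2-2e-\frac23h)$, which is concave in $h$. Evaluating at $h=1-e$ and at $h=2-e$, we find that
\[
U(x)\ge\min\bigl(\tfrac43-\tfrac23e+\tfrac56e^2,\ \tfrac43-\tfrac43e+\tfrac56e^2\bigr)\ge\tfrac45.
\]
This completes the proofs of Lemma \ref{lem:main} and Theorem \ref{thm:vertex}.

\section{Six colours}
\label{sec:six}
In this section, we prove Theorem \ref{thm:six}. When each of the six partitions has two parts, we describe a vertex by a binary word of length six. We write a word as the list of coordinates in which it has a $1$, and use Hamming distance. A triple is split exactly when its three distances sum to $12$.

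\subsection{The construction}
Let $n=6m$ with $m\ge5$. Take $m+1$ vertices with each of the words $12$, $34$ and $56$, and $\lceil m/2\rceil$ vertices with each of $135$, $146$, $236$ and $245$. Give the remaining vertices the empty word. In each coordinate, either $2m+1$ or $2m+2$ vertices have a $1$, so every part has fewer than $4m=\mc_6(K_n^3)$ vertices.

A split triple uses three different words, all from the first list or all from the second. So each pair lies in at most $m+1$ split triples, and Lemma \ref{lem:translate} gives $f(n,6,3,2)\ge\frac56n-2$.

\subsection{The upper bound}
Suppose that $\delta_2(G)>\frac56n-2$ and that some $6$-colouring has all its components of order less than $\frac23n$. Then each pair lies in fewer than $\frac n6$ split triples. Give the vertices nearly equal rational weights with sum $1$. We can arrange that every part has weight less than $\frac23$, that the vertices completing any pair to a split triple have weight less than $\frac16$, and that no set has weight exactly $\frac13$. As in Section \ref{sec:vertex}, we can now merge each partition into two parts, both of weight greater than $\frac13$. We call these parts \emph{halves}, and say that a word is \emph{present} if some vertex has it.

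Two present words are at distance at most $4$. Indeed, at distance $5$ a whole half would complete them to a split triple, and at distance $6$ every other vertex would. Call two present words \emph{far} if their distance is $4$. A far pair agrees in two coordinates, and every vertex that differs from the pair in both of these completes a split triple. We call the set of such vertices the \emph{quadrant} of the pair. It is \emph{light}, meaning that its weight is less than $\frac16$. We will repeatedly use the fact that
\begin{equation}
\label{eq:rule}
\text{no half is covered by two light sets.}
\end{equation}
We write $[i\bar j]$ for the set of vertices with $1$ in coordinate $i$ and $0$ in coordinate $j$, and use $[ij]$, $[\bar i\bar j]$, $[i]$ and $[\bar i]$ similarly.

\begin{lemma}
\label{lem:quadrant}
The quadrant of a far pair does not contain two present words at distance $2$.
\end{lemma}
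\begin{proof}
Suppose that it does. Name the coordinates $\alpha,\beta,1,2,3,4$, and exchange $0$ and $1$ where necessary, so that the far pair is $\emptyset,1234$. Each word in its quadrant contains $\alpha$, $\beta$ and exactly two numbers. So we may assume that $\alpha\beta12$ and $\alpha\beta13$ are present. The far pairs among these four words show that
\[
[\alpha\beta],\quad[24],\quad[34],\quad[\bar1\bar2],\quad[\bar1\bar3]
\]
are light. The distances to the four words also restrict the numerical part $S$ of any present word.
\begin{itemize}
\item If the word has both letters, then $|S|=2$.
\item If it has one letter, then $S\notin\{\emptyset,24,34,1234\}$.
\item If it has no letter, then $S\in\{\emptyset,1,12,13,123,1234\}$.
\end{itemize}
In the last case, the distances also allow $14$ and $23$. But these would be far from $\alpha\beta12$, making $[\bar13]$ and $[\bar24]$ light respectively, contrary to \eqref{eq:rule}.

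Applying \eqref{eq:rule} to $[4]$ and to $[\bar1]$, we find a present word $v$ with numerical part $4$ or $14$, and a present word $v'$ with numerical part $23$ or $234$.

\medskip\noindent
\textit{Step 1: we may assume that $\alpha4$ is present.} Suppose that none of $\alpha4$, $\beta4$, $\alpha234$ and $\beta234$ is present. Then $v$ and $v'$ have numerical parts $14$ and $23$, so they have the same letters. If they have just one letter, then their quadrant and $[\alpha\beta]$ cover a half. Hence $v'=\alpha\beta23$. This word is far from $\emptyset$, so $[14]$ is light. But now the list above shows that $[\bar14]\subseteq[\alpha\beta]$, contrary to \eqref{eq:rule}.

Our four original words are permuted by swapping $\alpha$ and $\beta$. They are also permuted by complementing the numerical part and then swapping $1$ and $4$. So we may assume that $\alpha4$ is present.

\medskip\noindent
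\textit{Step 2: $\beta234$ is present.} The word $\alpha4$ is far from $1234$, $\alpha\beta12$ and $\alpha\beta13$. Thus
\[
[\beta\bar4],\quad[\bar\alpha3],\quad[\bar\alpha2]
\]
are light. It follows from \eqref{eq:rule} that $\beta124$, $\beta134$ and $\alpha234$ are absent. The first two would be far from $\emptyset$, with quadrants $[\alpha3]$ and $[\alpha2]$, and the third would be far from $\alpha\beta12$, with quadrant $[\bar\alpha\bar2]$. Since $[\beta]$ is not covered by $[\alpha\beta]$ and $[\beta\bar4]$, one of $\beta4$, $\beta14$ and $\beta234$ is present.

Suppose that $\beta234$ is absent. As $\beta23$ is at distance $5$ from $\alpha4$, the word $v'$ is $\alpha23$ or $\alpha\beta23$. Both are at distance at least $5$ from $\beta14$. So $\beta4$ is present, and this forces $v'=\alpha\beta23$. We have now found
\[
\emptyset,\quad1234,\quad\alpha\beta12,\quad\alpha\beta13,\quad\alpha\beta23,\quad\alpha4,\quad\beta4.
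\]
This collection is symmetric in $1,2,3$ and in $\alpha,\beta$. Write $\{i,j,l\}=\{1,2,3\}$, and note that each set $[\bar i\bar j]$ is light.

Consider a present word with one letter. Its numerical part $S$ is within distance $2$ of $4$, and is not empty. We cannot have $S=i4$, because of the distance to $\alpha\beta jl$. We cannot have $S=ij4$, by the argument that excluded $\beta124$. So $|S|=1$, and the word lies in one of the three sets $[\bar i\bar j]$. The words with one letter therefore have weight less than $\frac12$, and so $[\bar\alpha\bar\beta]$ has weight greater than $\frac13$.

It follows that no word $\alpha\beta i4$ is present, since it would be far from $\alpha\beta jl$ with quadrant $[\bar\alpha\bar\beta]$. So the only present word containing both $\beta$ and $4$ is $\beta4$ itself. Then $[\beta]\subseteq[\beta\bar4]\cup[\bar1\bar2]$, contrary to \eqref{eq:rule}.

\medskip\noindent
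\textit{Step 3: counting light sets.} The word $\beta234$ is far from $\emptyset$, $\alpha\beta12$, $\alpha\beta13$ and $\alpha4$. So
\[
[\alpha1],\quad[\bar\beta\bar2],\quad[\bar\beta\bar3],\quad[1\bar4]
\]
are light. We have now displayed twelve light sets. To describe them, consider the three pairs of conditions
\[
X_1=\{2,3\},\qquad X_2=\{\alpha,\bar4\},\qquad X_3=\{\bar1,\bar\beta\}.
\]
Each of the twelve sets says that one condition of $X_i$ holds and one condition of $X_{i+1}$ fails, with indices taken modulo $3$. A word that satisfies $s_i$ conditions of $X_i$ lies in exactly
\[
c=2(s_1+s_2+s_3)-(s_1s_2+s_2s_3+s_3s_1)
\]
of them. This expression is unchanged when every $s_i$ is replaced by $2-s_i$. It is at least $2$ unless the $s_i$ are all $0$ or all $2$. The weighted average of $c$ is less than $2$. Hence some present word $o$ satisfies all six conditions or none of them.

Let $u$ be a present word, differing from $o$ in $t_i$ coordinates of $X_i$, and put $t=t_1+t_2+t_3\le4$. Then $c(u)=2t-(t_1t_2+t_2t_3+t_3t_1)$. This is at least $t$ unless the $t_i$ are $2,1,1$ in some order. In that case $u$ and $o$ are far, and they agree in coordinates from two different pairs $X_i$. Their quadrant and one of our twelve sets then cover a half, which is impossible.

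So $c(u)\ge t$ for every present $u$. But the weighted average of $t$ is the total weight of six halves, which exceeds $2$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
It remains to rule out the weighted configuration above. Blow up the vertices in proportion to their weights. By Theorem \ref{thm:exact}, there is a split triple. Its words are pairwise far, so we may assume that they are $12$, $34$ and $56$. Call these three pairs of coordinates \emph{blocks}. The sets $[12]$, $[34]$ and $[56]$ are light.

Consider a present word with at least three $1$s. It is within distance $4$ of each of $12$, $34$ and $56$. So its numbers of $1$s in the three blocks are $(1,1,1)$, $(2,2,2)$, or $(2,1,1)$ in some order. Lemma \ref{lem:quadrant} excludes the last type. For example, $1235$ and $12$ are at distance $2$, and both lie in the quadrant of the pair $34,56$.

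Two present words of type $(1,1,1)$ differ in at most one block. If they differed in three, their distance would be $6$. If they differed in two, their quadrant and one of $[12]$, $[34]$ and $[56]$ would cover a half. It follows that there is a block on which all these words agree.

Suppose that $123456$ is present. Then no present word has fewer than two $1$s. No word such as $13$ is present, since $12$ and $13$ would both lie in the quadrant of the pair $56,123456$. So every present word other than $12$, $34$, $56$ and $123456$ has type $(1,1,1)$. Without loss of generality, these words all contain $1$ and not $2$. Then $[2]\subseteq[12]$, contrary to \eqref{eq:rule}.

So $123456$ is absent. The weighted average number of $1$s exceeds $2$, so some word of type $(1,1,1)$ is present, say $135$. No present word contains two of $2$, $4$ and $6$. Such a word would either be at distance $5$ from $135$, or have type $(1,1,1)$ and differ from $135$ in at least two blocks. Thus the halves $[2]$, $[4]$ and $[6]$ are pairwise disjoint. Each has weight greater than $\frac13$, which is a contradiction.
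\end{proof}

\section{Conclusion}
Theorem \ref{thm:exact} determines $\mc_r(K_n^k)$ for $r\le\frac32(k+1)$. For $\frac32(k+1)<r\le2k$, Theorem \ref{thm:one} reduces the problem to finding covering numbers, which we have not determined here. Beyond $2k$ colours, an optimal colouring may need several large components of the same colour. We have not settled the case $k=3$ and $r=8$.

For large $n$, Theorems \ref{thm:vertex} and \ref{thm:ell} give $f(n,k+1,k,\ell)$ for every $\ell$. In the second part of Problem \ref{prob}, we have dealt with the two Gy\'arf\'as--Haxell cases, exactly for five colours and to within one for six colours when $6\mid n$. We have not treated the cases arising from affine spaces.

The construction in Section \ref{sec:vertex} shows that the formula of Theorem \ref{thm:ell} fails for $\ell=1$, and the one in Section \ref{sec:six} shows that it fails for $(r,k,\ell)=(6,3,2)$. This leaves the following question.

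\begin{question}
What is $f(n,r,k,\ell)$ when $k+2\le r\le\frac32(k+1)$ and $\ell<r-k$? In particular, what is the limit of $f(n,5,3,1)/\binom n2$?
\end{question}

\begin{thebibliography}{9}
\bibitem{BD} D. Bal and L. DeBiasio, Large monochromatic components in hypergraphs with large minimum codegree, arXiv:2301.05806.
\bibitem{CM} V. Chv\'atal and C. McDiarmid, Small transversals in hypergraphs, \emph{Combinatorica} 12 (1992), 19--26.
\bibitem{F86} Z. F\"uredi, $t$-expansive and $t$-wise intersecting hypergraphs, \emph{Graphs Combin.} 2 (1986), 67--80.
\bibitem{FG} Z. F\"uredi and A. Gy\'arf\'as, Covering $t$-element sets by partitions, \emph{European J. Combin.} 12 (1991), 483--489.
\bibitem{GS} H. Guggiari and A. Scott, Monochromatic components in edge-coloured graphs with large minimum degree, \emph{Electron. J. Combin.} 28 (2021).
\bibitem{G77} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).
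\bibitem{GH} A. Gy\'arf\'as and P. Haxell, Large monochromatic components in colorings of complete 3-uniform hypergraphs, \emph{Discrete Math.} 309 (2009), 3156--3160.
\bibitem{LL} L. Lichev and S. Luo, Large monochromatic components in colorings of complete hypergraphs, arXiv:2302.04487.
\bibitem{R} Z. Rahimi, Large monochromatic components in 3-colored non-complete graphs, \emph{J. Combin. Theory Ser. A} 175 (2020), 105256.
\end{thebibliography}

\end{document}
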